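\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ls}{\mathsf L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\vv}{\mathsf v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Length sets over $C_3\oplus C_3\oplus C_3$]{Length sets of transfer Krull monoids over $C_3\oplus C_3\oplus C_3$:\\ a partial proof without computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geroldinger, Hackl, and Zhong showed, with extensive computer calculations, that the length sets of a transfer Krull monoid over $C_3^3$ form five explicit families. We prove by hand that all the listed sets occur, and that the conditions defining four of the five families are necessary. We do not obtain a complete new proof: one statement, on sets in which both distances $1$ and $2$ occur, still depends on their calculations.
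\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Krull monoid with finite class group $G$ and a prime divisor in every class. For $a\in H$, let $\Ls(a)$ be the set of all $k$ such that $a$ is a product of $k$ atoms, with $\Ls(a)=\{0\}$ for a unit. The system $\cL(H)=\{\Ls(a)\colon a\in H\}$ is determined by $G$, but it is known explicitly only for a few small groups (see \cite[Theorem 7.3.2]{GH} and \cite{GSZ}).

The groups of catenary degree four were found in \cite{GGS}. Among them, $C_3^3$ was the last one whose system was unknown. It was settled by the following result, which we restate in terms of the endpoints of the sets.

\begin{theorem}[{Geroldinger, Hackl, Zhong \cite[Theorem 1.1]{GHZ}}]\label{GHZthm}
Let $H$ be a transfer Krull monoid over $C_3^3$. Then $\cL(H)=\cL_1\cup\ldots\cup\cL_5$, where $\cL_1=\{\{y\}\colon y\in\mathbb N_0\}$ and, with $2\le m<M$ throughout,
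\begin{itemize}
\item $\cL_2$ consists of the sets $[m,M]$ with $2M\le 7m$;
\item $\cL_3$ consists of the sets $\{m,m+2,\ldots,M\}$ with $3M\le 7m$;
\item $\cL_4$ consists of the sets $[m,M-2]\cup\{M\}$ with $M\ge m+3$ for which $3M-7m\le5$, or $3M-7m=7$, or $(m,M)\in\{(4,12),(6,16)\}$;
\item $\cL_5$ consists of the sets $\{m\}\cup[m+2,M]$ with $M\ge m+3$ and $3M\le 7m+1$.
\end{itemize}
\end{theorem}

The proof in \cite{GHZ} relies on twelve databases produced by computer. Our aim was a simpler proof of the whole theorem, and \emph{we fall short of that aim}. What we prove is the following.

\begin{theorem}\label{main}
Let $H$ be a transfer Krull monoid over $C_3^3$.
\begin{enumerate}
\item $\cL_1\cup\ldots\cup\cL_5\subset\cL(H)$.
\item Let $L\in\cL(H)$ with $m=\min L<\max L=M$. If $L$ is an interval, then $L\in\cL_2$. If $L$ is an arithmetic progression with difference $2$, then $L\in\cL_3$. If $L=[m,M-2]\cup\{M\}$ and $M\ge m+3$, then $L\in\cL_4$.
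\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Theorem \ref{GHZthm} is equivalent to the following statement.
\begin{itemize}
\item[$(*)$] A length set over $C_3^3$ in which both distances $1$ and $2$ occur either has the form $[m,M-2]\cup\{M\}$ or lies in $\cL_5$.
\end{itemize}
\end{corollary}

Statement $(*)$ follows from \cite[Theorems 5.4 and 5.5]{GHZ}, which account for most of the computations there. We have no proof of it by hand.

The proof of Theorem \ref{main} uses no computer, no result of \cite{GHZ}, and no classification of the atoms over $C_3^3$. It replaces the computations in \cite[Lemmas 4.4--4.6]{GHZ} and, for progressions with difference $2$, those in \cite[Lemma 4.11]{GHZ}.

Several ideas are taken from \cite{GHZ}. These are the count of atoms of length two and the observation that they lie on a cap (Lemma 3.7 and Proposition 5.7 there), the description of the atoms over that cap (Lemma 3.5 there), and the sequences called $U$, $V$, $Z_7$, and $D_j$ below. The last step of Theorem \ref{upper} extends the count in their Lemma 5.9. The additional tools are the exchange rules of Lemma \ref{exchange}, and a substitution $-g\mapsto g^2$ which preserves the parity of lengths (Theorem \ref{parity}).

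\section{Background on Transfer Krull Monoids and Zero-Sum Sequences}

Throughout, let $G=C_3^3$ and $G^\bullet=G\setminus\{0\}$, and let $[a,b]$ denote an interval of integers. Sequences over $G$ are unordered and are written multiplicatively. We write $|S|$, $\sigma(S)$, and $\vv_g(S)$ for the length of $S$, its sum, and the multiplicity of $g$ in it. The zero-sum sequences form a monoid $\cB(G)$, whose atoms are the minimal zero-sum sequences.

A monoid $H$ is \emph{transfer Krull over $G$} if it has a transfer homomorphism to $\cB(G)$. Every Krull monoid with class group $G$ and prime divisors in all classes is of this kind. Transfer homomorphisms preserve length sets, so $\cL(H)$ equals $\cL(G):=\cL(\cB(G))$; see \cite[Chapter 3]{GH}. We use two further published facts.
\begin{itemize}
\item Atoms over $C_3^r$ have length at most $2r+1$, and zero-sum free sequences have length at most $2r$ (Olson \cite{Ol}).
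\item Consecutive elements of a set in $\cL(G)$ differ by at most $2$. This follows from $\mathsf c(G)=4$ \cite[Corollary 5.6]{GGS}, and is needed only for Corollary \ref{cor}.
\end{itemize}
We have $\Ls(B)+\Ls(B')\subset\Ls(BB')$ and $\Ls(0B)=1+\Ls(B)$. A length set containing $0$ or $1$ is a singleton. If $B\in\cB(G^\bullet)$, then
\begin{equation}\label{trivial}
|B|/7\le\min\Ls(B)\le\max\Ls(B)\le|B|/2 .
\end{equation}

Subgroups of order $3$ are called \emph{points}, and subgroups of order $9$ are called \emph{lines}. We call $P_g=g(-g)$ a \emph{pair} and $g^3$ a \emph{cube}. An atom of length three is a cube, or its terms span three distinct collinear points.

A \emph{frame} is a quadruple $(e_1,e_2,e_3,e_4)$ with sum zero in which any three elements are independent. We put $P_i=P_{e_i}$. Let $\{i,j,k,l\}=[1,4]$. The $13$ points are the four points $\la e_i\ra$, the six points $\la e_i-e_j\ra$, and the three points $\la e_i+e_j\ra=\la e_k+e_l\ra$. The lines through $\la e_i\ra$ are the three lines $\la e_i,e_j\ra$ and one further line, which contains $e_j-e_k$, $e_k-e_l$, and $e_l-e_j$.

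Given a basis $(e_1,e_2,e_3)$, the points on none of the three lines $\la e_i,e_j\ra$ are the four \emph{inner points} $\la e_1\pm e_2\pm e_3\ra$. Any two of them have generators that differ in exactly one coordinate. Hence the line joining them passes through some $\la e_i\ra$ and contains no third inner point.

\section{Basic Properties of Zero-Sum Sequences}

Let $K\subset G$ be a subgroup. A nontrivial sequence is a \emph{$K$-block} if its sum lies in $K$, but the sum of no nontrivial proper subsequence does. An atom $W$ is \emph{thick at $g$} if $W=gS_1S_2$ with $\sigma(S_1)=\sigma(S_2)=g\neq0$.

\begin{lemma}\label{atoms}
Let $W$ be an atom over $G^\bullet$.
\begin{enumerate}
\item Replacing a nontrivial proper subsequence of $W$ by its sum gives an atom. If $S$ is nontrivial and zero-sum free, then $(-\sigma(S))S$ is an atom.
\item If $X$ is a $K$-block, $Y$ is a zero-sum free sequence over $K$, and $\sigma(XY)=0$, then $XY$ is an atom.
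\item If $g\mid W$ and $W$ is not thick at $g$, then $(-g)^2g^{-1}W$ is an atom, $|W|\le6$, and $\vv_g(W)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate.

2. If $XY$ splits into two zero-sum sequences, then one of them contains $X$. The other one divides $Y$ and is therefore trivial.

3. A nontrivial splitting of $(-g)^2g^{-1}W$ would have to separate the two new terms, and then $W$ would be thick at $g$. So this sequence is an atom, whence $|W|\le6$. An atom divisible by $g^2$ is thick at $g$.
\end{proof}

Fix a frame. A sequence $S$ over $\{\pm e_1,\ldots,\pm e_4\}$ has sum zero if and only if the class of $\vv_{e_i}(S)-\vv_{-e_i}(S)$ modulo $3$ does not depend on $i$. We call this class the \emph{residue} of $S$. It follows that the atoms over this set are the pairs and cubes, of residue $0$, and the sequences $\pm A_I$, of residue $\pm1$, where
\[
A_I=\prod_{i\in I}(-e_i)^2\prod_{i\notin I}e_i\qquad\text{for } I\subsetneq[1,4].
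\]
We abbreviate $A_{\{1,2\}}$ to $A_{12}$, and so on. Put
\[
D_4=P_1P_2P_3P_4\quad\text{and}\quad D_{4+j}=D_4P_1\cdots P_j\quad\text{for } j\in[1,4].
\]
Then $D_{4+j}=A_{[1,j]}(-A_{[1,j]})$ for $j\in[0,3]$. Since $D_{j+1}$ is $D_j$ times a pair, we obtain
\begin{equation}\label{Dj}
\Ls(D_j)\supset[2,j-2]\cup\{j\}\ \text{ for } j\in[4,7],\qquad \Ls(D_8)\supset[3,6]\cup\{8\}.
\end{equation}

\begin{lemma}\label{gap}
Let $S=\prod_{i=1}^4P_i^{\lambda_i}f_i^{3c_i}$, where $\lambda_i\in[0,2]$, $c_i\in\mathbb N_0$, and $f_i=\pm e_i$ with both signs occurring. Then $N=\sum_i(\lambda_i+c_i)$ is the maximum of $\Ls(S)$, and $N-1\notin\Ls(S)$.
\end{lemma}

\begin{proof}
Give $f_i$ the weight $1$ and $-f_i$ the weight $2$. Then $S$ has weight $3N$, and every pair or cube dividing $S$ has weight $3$. Each $\pm A_I$ has weight at least $5$, because it has at least five terms or contains some $-f_i$.

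A factorization into pairs and cubes therefore has length $N$. Since $S$ has residue $0$, any other factorization contains at least two atoms $\pm A_I$. Its length is at most $N-4/3$.
\end{proof}

\section{On the Elasticity of Length Sets $L$ with $\max L-1\notin L$}

\subsection{Factorizations of maximal length}\label{setup}

Let $1\ne B\in\cB(G^\bullet)$, put $m=\min\Ls(B)$ and $M=\max\Ls(B)$, and suppose that $M-1\notin\Ls(B)$. Choose a factorization $z$ of length $M$ in which the number $p$ of pairs is as large as possible. We call the other atoms of $z$ \emph{ordinary}. Then the following hold.
\begin{itemize}
\item[(Z1)] No product of $k$ atoms of $z$ is a product of $k-1$ atoms.
\item[(Z2)] The product of the ordinary atoms is not divisible by a pair.
\end{itemize}
For (Z2), note that extracting a pair from two ordinary atoms would increase $p$ without decreasing the length.

Let $\delta$ be the sum of $|C|-3$ over the ordinary atoms $C$, and let $d=7m-|B|\ge0$. Since $|B|=3M-p+\delta$, we have
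\begin{equation}\label{kappa}
\kappa:=3M-7m=p-\delta-d .
\end{equation}

If $x+y+w=0$, then $P_xP_yP_w=(xyw)\big((-x)(-y)(-w)\big)$. By (Z1), no pair occurs three times in $z$, and no three of the points carrying a pair of $z$ are collinear. By the remark on inner points, there is a frame such that the pairs of $z$ are
\[
P_1^{\lambda_1}P_2^{\lambda_2}P_3^{\lambda_3}P_4^{\lambda_4}\qquad\text{with}\quad 2\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4\ge0 .
\]
In particular, $\kappa\le p\le8$.

For an atom $C$, let $\Pi(C)$ be the set of points spanned by sums of nontrivial proper subsequences of $C$. If $|C|=3$, these are the points spanned by its terms.

\begin{lemma}\label{exchange}
Let $C$ be an ordinary atom.
\begin{enumerate}
\item If $\lambda_i=2$ and $\la e_i\ra\in\Pi(C)$, then $C=C_1C_2C_3$ with $\sigma(C_1)=\sigma(C_2)=\sigma(C_3)=\pm e_i$. If moreover $|C|\le5$, then one of the three parts is a single term.
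\item If $i\ne j$, $\lambda_i\lambda_j\ne0$, and $\Pi(C)$ contains $\la e_i+e_j\ra$ or $\la e_i-e_j\ra$, then it contains $\la e_i\ra$ and $\la e_j\ra$.
\item Suppose that $\lambda_3\ge1$, that $|C|=3$, and that $C$ has no term $\pm e_i$ with $\lambda_i\ge1$. Then $\lambda_4=0$ and $C=c^3$, where $\la c\ra$ is an inner point of $(e_1,e_2,e_3)$. The element $c$ is the same for all such $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $C=XY$ with $\sigma(X)=e_i$. Then $CP_i^2=(Xe_i^2)\big(Y(-e_i)^2\big)$. By (Z1) and Lemma \ref{atoms}.2, one of $X$ and $Y$ is not an $\la e_i\ra$-block. It then splits into two parts with nonzero sums in $\la e_i\ra$, and the assertion follows.

2. Write $C=XY$ with $\sigma(X)=u+v$, where $u=\pm e_i$ and $v=\pm e_j$. Then $CP_iP_j=\big(X(-u)(-v)\big)(Yuv)$. By (Z1), one of these two factors splits. As $X$ and $Y$ are zero-sum free, the splitting separates the two added terms. This gives the required subsequences of $C$.

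3. By Part 2, $C$ has no term on a line $\la e_i,e_j\ra$ with $\lambda_i\lambda_j\ne0$. If $\lambda_4\ge1$, these lines cover $G$. So $\lambda_4=0$ and all terms of $C$ span inner points. No three inner points are collinear, whence $C$ is a cube.

Let $x^3\ne y^3$ be two such atoms. By (Z2), $x\ne-y$. Hence $g=x+y$ or $g=x-y$ lies in $\{\pm e_1,\pm e_2,\pm e_3\}$. Accordingly,
\[
P_gx^3y^3=(gx^2y^2)\big((-g)xy\big)\quad\text{or}\quad P_gx^3y^3=(gx^2y)\big((-g)xy^2\big),
\]
which contradicts (Z1).
\end{proof}

\subsection{The extremal cases}

\begin{theorem}\label{upper}
Let $L\in\cL(G)$ with $m=\min L$, $M=\max L$, and $M-1\notin L$. Then $3M-7m\le5$, or $3M-7m=7$, or $(m,M)\in\{(4,12),(6,16)\}$.
\end{theorem}

\begin{proof}
Let $L=\Ls(B)$ and suppose that $3M-7m\ge6$ and $3M-7m\ne7$. Removing a term $0$ from $B$ raises $3M-7m$ by $4$, while $\kappa\le8$ over $G^\bullet$. Hence $0\nmid B$, Subsection \ref{setup} applies, and $\kappa\in\{6,8\}$. By \eqref{kappa}, we have $p\ge6$ and $\delta+d\le p-6\le2$. Thus $(\lambda_1,\ldots,\lambda_4)$ is one of
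\[
(2,2,1,1),\quad(2,2,2,0),\quad(2,2,2,1),\quad(2,2,2,2).
\]

\smallskip\noindent\emph{Step 1: every ordinary atom has length three.}
Let $C$ be ordinary with $|C|\ge4$. Then $|C|\le5$ and $p\ge7$, so $\lambda_3=2$ and $\lambda_4\ge1$.

The atom $C$ has two independent terms $x$ and $y$. The collinear points $\la x\ra$, $\la y\ra$, $\la x+y\ra$ lie in $\Pi(C)$, and they are not all points of the frame. By Lemma \ref{exchange}.2, $\Pi(C)$ contains two points of the frame, hence some $\la e_i\ra$ with $i\le3$.

By Lemma \ref{exchange}.1, $C=C_1C_2C_3$, where all three parts have the sum $g=\pm e_i$. We may assume that $|C_1|\ge2$. Then $C_1$ has a term $w\notin\la g\ra$, since otherwise $C_1=(-g)^2$ and $(-g)C_2$ has sum zero. The subsequences $C_2$, $w$, $wC_2$, and $wC_2C_3$ show that $\Pi(C)$ contains all points of the line $\la g,w\ra$. The description of the lines through $\la e_i\ra$ and Lemma \ref{exchange}.2 now show that $\Pi(C)$ contains all four points of the frame.

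By Lemma \ref{exchange}.1, $C$ is therefore thick at terms $g_i=\pm e_i$ for $i=1,2,3$. Write $C=g_1g_2g_3R$ with $|R|\le2$. The sequence $g_2g_3R$ splits into two parts with sum $g_1$. Each part needs a term of $R$, so each contains exactly one. Thus a term of $R$ has, in the basis $(g_1,g_2,g_3)$, first coordinate $1$ and second coordinate $0$ or $-1$. The same argument for $g_2$ shows that its second coordinate is $1$, a contradiction.

\smallskip\noindent\emph{Step 2: we may assume that every ordinary atom is a cube $(\pm e_i)^3$.}
If $\lambda_4=0$, this follows from Parts 1 and 3 of Lemma \ref{exchange}, after changing the signs of $e_1,e_2,e_3$ so that $\la c\ra=\la e_4\ra$.

Let $\lambda_4\ge1$. By Part 3, every ordinary cube has the required form. Let $C$ be an ordinary atom that is not a cube. One of its points is not in the frame, so by Part 2 the other two are. By Part 1, both have $\lambda_i=1$. Hence $(\lambda_1,\ldots,\lambda_4)=(2,2,1,1)$, these two points are $\la e_3\ra$ and $\la e_4\ra$, and $d=0$. By Part 2, the third point is not $\la e_3+e_4\ra=\la e_1+e_2\ra$. After negating the frame if necessary, we have $C=e_3(-e_4)(e_4-e_3)$.

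Put $K=\la e_3,e_4\ra$ and $K'=\la e_1,e_2\ra$. Every term of $B$ lies in exactly one of $K$ and $K'$. Define a homomorphism $\zeta\colon K\to\mathbb Z/3\mathbb Z$ with kernel $K\cap K'$ by $\zeta(e_3)=1$ and $\zeta(e_4)=-1$. By (Z2), the terms of $B$ in $K$ are copies of $e_3$, $-e_4$, and $e_4-e_3$, on which $\zeta=1$, together with one copy each of $-e_3$ and $e_4$, on which $\zeta=-1$.

Since $d=0$, the term $e_4$ lies in an atom $XY$ of length $7$ dividing $B$, with $X$ over $K$ and $Y$ over $K'$. By Olson's bounds, both $X$ and $Y$ are nontrivial and zero-sum free, so $|X|\in\{3,4\}$. Also $\zeta(\sigma(X))=0$. This forces $|X|=4$ and $(-e_3)e_4\mid X$. As $X$ contains no pair, $X=(-e_3)e_4(e_4-e_3)^2$. But this sequence has sum zero, a contradiction.

\smallskip\noindent\emph{Step 3: counting.}
By Step 2 and (Z2), $B=\prod_{i}P_i^{\lambda_i}f_i^{3c_i}$ with $f_i=\pm e_i$. Call $i$ \emph{positive} if $f_i=e_i$, and \emph{negative} otherwise. If $c_i=0$, either choice is allowed. Because of (Z1) and the relation $e_1^3e_2^3e_3^3e_4^3=A_\emptyset^3$, we may assume that both signs occur. After negating the frame if necessary, the number $r$ of positive indices is $2$ or $3$.

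Take a factorization of length $m$. Since $d\le2$, it contains no pair and no cube. So it consists of $N^+$ atoms $A_I$ and $N^-$ atoms $-A_I$, where $N^++N^-=m$ and $N^+\equiv N^-\pmod3$. Let $t_i$ be the number of these atoms with $i\notin I$. As $|A_I|=4+|I|$, we have
\[
t_1+t_2+t_3+t_4=8m-|B|=m+d .
\]

For positive $i$, let $\phi_i$ be the number of atoms $A_I$ with $i\in I$. Since $\vv_{-e_i}(B)=\lambda_i$, exactly $\lambda_i-2\phi_i$ of the atoms $-A_I$ have $i\notin I$. Hence $\phi_i\le1$ and $t_i=N^++\lambda_i-3\phi_i$. For negative $i$, let $\phi_i$ be the number of atoms $-A_I$ with $i\in I$. In the same way, $\phi_i\le1$ and $t_i=N^-+\lambda_i-3\phi_i$. With $\Phi=\sum_i\phi_i\le4$ and $\kappa=p-d$, summation gives
\[
3\Phi=\kappa+(r-1)N^++(3-r)N^- .
\]

Suppose that $r=3$. Then $\Phi$ is even, so $\Phi\in\{2,4\}$. If $\Phi=2$, then $N^+=0$, and so $\phi_i=0$ for all three positive indices, which is absurd. If $\Phi=4$, then some atom $-A_I$ has the negative index in $I$. It therefore has $i\notin I$ for some positive $i$. This is impossible, because $\lambda_i-2\phi_i=0$.

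Thus $r=2$ and $\kappa+m=3\Phi\le12$. Since $m\ge2$, the pair $(\kappa,m)$ is $(8,4)$, $(6,6)$, or $(6,3)$. If $m=3$, then $N^+=0$ or $N^-=0$, whence $\Phi\le2$, although $3\Phi=9$. The other two cases give $(m,M)=(4,12)$ and $(m,M)=(6,16)$.
\end{proof}

\subsection{Length sets of constant parity}

\begin{theorem}\label{parity}
If all elements of $L\in\cL(G)$ have the same parity, then $3\max L\le7\min L$.
\end{theorem}

\begin{proof}
Among all counterexamples $B$, choose one for which $m=\min\Ls(B)$ is minimal and, subject to this, $|B|$ is maximal. Then $0\nmid B$ and Subsection \ref{setup} applies. The number $\kappa$ is even, so $\kappa\ge2$. All factorizations of a zero-sum divisor $S$ of $B$ have lengths of the same parity, and we call $S$ \emph{even} or \emph{odd} accordingly.

\smallskip\noindent\emph{Step 1: if $-g\mid B$, then $\vv_g(B)\le2$.}
Assume that $(-g)g^3\mid B$. Suppose that $(-g)X_1X_2\mid B$, where $X_1$ and $X_2$ are zero-sum free, have sum $-g$, and do not contain $g$. Then
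\[
(-g)X_1X_2\cdot g^3=P_g(gX_1)(gX_2)
\]
divides $B$, whence $(-g)X_1X_2$ is even. In particular, no atom dividing $B$ is thick at $-g$.

Put $B'=g^2(-g)^{-1}B$. By Lemma \ref{atoms}.3, $\Ls(B)\subset\Ls(B')$. Now take any factorization of $B'$. If one of its atoms contains $g^2$, then replacing $g^2$ by $-g$ gives a factorization of $B$ of the same length. Otherwise it contains two atoms $gX_1$ and $gX_2$ with $X_1,X_2$ as above. Replacing them by a factorization of the even sequence $(-g)X_1X_2$ gives a factorization of $B$ whose length has the same parity. So $B'$ is a longer counterexample with $\min\Ls(B')\le m$, contrary to the choice of $B$.

\smallskip\noindent\emph{Step 2: $d\ge\lambda_1$.}
Suppose that a factorization of $B$ contains an atom $gS_1S_2$ that is thick at $g$ and an atom $(-g)T_1T_2$ that is thick at $-g$. Each $S_iT_i$ is odd, because $P_gS_iT_i=\big((-g)S_i\big)(gT_i)$. But then the product $P_g(S_1T_1)(S_2T_2)$ of these two atoms is odd, a contradiction.

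Hence, for one choice of $g=\pm e_1$, no atom in a given factorization of length $m$ is thick at $g$. By Lemma \ref{atoms}.3, at least $\lambda_1$ of its atoms have length at most $6$. Thus $d\ge\lambda_1$.

\smallskip
By \eqref{kappa}, we now have
\begin{equation}\label{budget}
2\le\kappa+\delta\le\lambda_2+\lambda_3+\lambda_4 .
\end{equation}
By \eqref{Dj}, $D_5\nmid B$. So $\lambda_4\ge1$ implies that all $\lambda_i$ equal $1$. We also record the following consequence of $3M=7m+\kappa$ and of the fact that a cube contributes $4$ to $d$:
\begin{equation}\label{count}
\text{if $\kappa=2$ and $d\le3$, then $m\ge4$ and $\vv_g(B)\le2m$ for all $g$.}
\end{equation}

\smallskip\noindent\emph{Step 3: the case $\lambda_2=2$.}
Here $\lambda_4=0$, and \eqref{budget} gives $\delta\le2$. Put $K=\la e_1,e_2\ra$. By Step 1, no ordinary atom contains $\pm e_1$ or $\pm e_2$. By Parts 1 and 2 of Lemma \ref{exchange}, every atom of $z$ other than $P_1$ and $P_2$ is therefore a $K$-block. So it has at most three terms, and none of them lies in $K$.

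Let $C,C'$ be two of these atoms, with terms $x\mid C$ and $x'\mid C'$ in the same coset of $K$. We claim that $x=x'$. Otherwise, exchanging $x$ and $x'$ gives $K$-blocks $X$ and $X'$ with sums $t$ and $-t$, where $t\ne0$. By symmetry, $t=u+v$ with $u=\pm e_1$ and $v\in\{0,\pm e_2\}$. Omitting the terms $\pm v$ if $v=0$, we have
\[
\big(X(-u)(-v)\big)(X'uv)P_u=\big(Xu^2(-v)\big)\big(X'(-u)^2v\big).
\]
All five factors are atoms by Lemma \ref{atoms}.2, and the product divides $B$. This contradiction proves the claim.

Hence each of the two nonzero cosets of $K$ contains either at most three terms of $B$, or only copies of a single element. If $\lambda_3=2$, it follows that $B=P_1^2P_2^2P_3^2$, whose length set is $\{6\}$. If $\lambda_3\le1$, then $\kappa=2$ and $d\le3$. Now \eqref{count} gives $7m-3\le|B|\le8+4m$, which is incompatible with $m\ge4$.

\smallskip\noindent\emph{Step 4: the case $\lambda_2\le1$.}
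By \eqref{budget}, $\lambda_2=\lambda_3=1$ and $\kappa=2$. Moreover, $d\le2$, so \eqref{count} applies. By Step 1 and (Z2), the ordinary atoms together contain at most $2-\lambda_i$ terms $\pm e_i$ whenever $\lambda_i\ge1$. The ordinary atoms of length three without such a term are described by Lemma \ref{exchange}.3.

If $\lambda_4=1$, then $\delta\le1$, and $26\le|B|\le8+4\cdot3+4$, which is false. If $\lambda_4=0$, then $\delta=0$ and
\[
7m-2\le|B|\le 2p+3\sum_{i=1}^3(2-\lambda_i)+2m=18-p+2m\le15+2m .
\]
This contradicts $m\ge4$.
\end{proof}

\section{Realization of Length Sets}

Multiplication by the atom $0$ shifts a length set by $1$. So, in each family and for each value of $t=M-m$, it suffices to realize the set with the least admissible $m$. Throughout this section, $k\in\mathbb N_0$.

\begin{proposition}\label{L2}
$\cL_2\subset\cL(G)$.
\end{proposition}

\begin{proof}
Let $(a,b,c)$ be a basis of $G$. The sequences
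\begin{gather*}
Z_3=ac(-a-c),\qquad Z_4=a(-b)(-a-c)(b+c),\qquad Z_5=(-a)(-b)c(a+c)(b+c),\\
Z_6=(-a)b^2c(a+c)(b+c),\qquad Z_7=a^2b^2c(a+c)(b+c)
\end{gather*}
are atoms, and $X_j=Z_j(-Z_j)$ is a product of $j$ pairs. If $3\le i\le j$ and $j\ge5$, then $X_i\mid X_j$, whence $2+j-i\in\Ls(X_j)$. So $\Ls(X_j)=[2,j]$ for $j\in[5,7]$. Also $\Ls(X_3)=[2,3]$. The sequence $P_aX_3$ is the product of the atom $(-a)^2c(-a-c)$ and its negative, so its length set is $[2,4]$.

Next let $(c_1,c_2,s)$ be a basis and $c_3=-c_1-c_2$. The lines $\la c_i,s\ra$ meet pairwise in $\la s\ra$. For each $i$, let $S_i$ be $c_i^2(c_i+s)$ or $(-c_i)(c_i+s)$. Then $\sigma(S_i)=s$, and $S_i(-S_j)$ is an atom for $i\ne j$. Hence $\prod_iS_i(-S_i)$ is a product of three atoms.

Put $Y_9=\prod_{i=1}^3P_{c_i}^2P_{c_i+s}$. Using the shorter $S_i$ for $0$, $1$, $2$, or $3$ indices gives $[3,6]\subset\Ls(Y_9)$. The atoms $S_1(-S_2)$ and $S_2(-S_1)$ of length four give the length $7$. Writing $P_{c_1}P_{c_2}P_{c_3}$ as a product of two atoms gives $8$. Thus $\Ls(Y_9)=[3,9]$.

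Put $Y_{10}=Y_9P_{c_3+s}$. With $S_3=c_3^2(-c_3-s)^2$ and the longer $S_1$ and $S_2$, the sequences $S_i(-S_j)$ for $i\ne j$ are still atoms. So $3\in\Ls(Y_{10})$, and $\Ls(Y_{10})=[3,10]$.

The least admissible $m$ is $\max\{2,\lceil2t/5\rceil\}$. The cases $t=1,2$ have been settled. By \eqref{trivial}, multiplying $X_5,X_6,X_7,Y_9,Y_{10}$ by $X_7^k$ adds $[2k,7k]$ to their length sets. This settles $t=3+5k,\ldots,7+5k$.
\end{proof}

From now on, fix a frame and put $e_0=-e_4=e_1+e_2+e_3$ and $G_0=\{e_0,e_1,e_2,e_3\}$. The atoms over $G_0$ are the four cubes and
\[
U=e_1^2e_2^2e_3^2e_0,\qquad U'=e_1e_2e_3e_0^2 .
\]
All of them have odd length. Since $U^2=U'e_1^3e_2^3e_3^3$ and $UU'=e_0^3e_1^3e_2^3e_3^3$, we have $\Ls(U^2)=\Ls(UU')=\{2,4\}$ and
\begin{equation}\label{U3}
\Ls(U^{3k})=\{3k,3k+2,\ldots,7k\}.
\end{equation}

\begin{proposition}\label{L34}
$\cL_3\cup\cL_4\subset\cL(G)$.
\end{proposition}

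\begin{proof}
For $\cL_3$, the least admissible $m$ is $3k$ if $t=4k$, and $3k+2$ if $t=4k+2$. These sets are realized by $U^{3k}$ and $U^{3k+1}U'$.

For $\cL_4$, put
\[
D_{10}=D_8e_1^3e_2^3=A_\emptyset(-A_{12})D_6,\qquad D_{11}=D_8e_1^3e_2^3e_3^3=A_\emptyset UD_7 .
\]
By \eqref{Dj}, we have $\Ls(D_j)\supset[m,j-2]\cup\{j\}$ with $m=\lceil|D_j|/7\rceil$ for $j\in\{5,6,7,10,11\}$. Apply Lemma \ref{gap} with $(f_1,\ldots,f_4)=(e_1,e_2,e_3,-e_4)$. Together with \eqref{trivial} and \eqref{U3}, it gives
\[
\Ls(D_jU^{3k})=[m+3k,\,j+7k-2]\cup\{j+7k\},
\]
where $m=2$ for $j\le7$ and $m=4$ for $j\ge10$.

Apart from the two exceptional sets, the least admissible minimum is $2$ for $t=3$, it is $3k+2$ for $t\in\{4k+4,4k+5\}$, and it is $3k+4$ for $t\in\{4k+6,4k+7\}$. All these cases are covered.

Finally, let $Y=e_1^3e_2^3(-e_3)^3(-e_4)^3=(-A_{12})A_{34}$. Then $\{2,4\}\subset\Ls(Y)$ and
\[
D_8Y=(-A_{123})(-A_{124})A_{134}A_{234}.
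\]
By \eqref{trivial}, \eqref{Dj}, and Lemma \ref{gap}, we obtain $\Ls(D_8Y)=[4,10]\cup\{12\}$ and $\Ls(D_8Y^2)=[6,14]\cup\{16\}$.
\end{proof}

\begin{proposition}\label{L5}
$\cL_5\subset\cL(G)$.
\end{proposition}

\begin{proof}
Put $v_1=-e_2-e_3$, $v_2=-e_1-e_2$, $v_3=-e_0$, and $q=e_0+e_3$. We use the atoms
\[
V=e_1^2e_3^2v_1v_2v_3\qquad\text{and}\qquad W=e_1^2e_2^2e_3q .
\]
Call $7-|C|$ the \emph{defect} of an atom $C$. Atoms over $G_0$ have even defect. An atom with terms outside $G_0$ is determined by these terms and by its multiplicity of $e_0$, which is $0$, $1$, or $2$.

\smallskip\noindent\emph{Step 1: $j+2\notin\Ls(U^jV)$ for $j\ge1$.}
Every atom that divides $U^jV$ and contains some $v_i$ is among
\[
v_1e_2e_3,\quad v_1e_0e_1^2,\quad v_2e_1e_2,\quad v_2e_0e_3^2,\quad v_3e_0,\quad v_3e_1e_2e_3,\quad v_1v_2e_0e_2,\quad V .
\]
(The atom $v_1v_2e_0e_2$ is overlooked in the proof of \cite[Lemma 5.6]{GHZ}; the statement there is not affected.) In any factorization, the atoms containing $v_1,v_2,v_3$ have total defect $0$, $6$, $8$, or at least $9$. A factorization of length $j+2$ would have total defect $7$, which is therefore impossible.

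\smallskip\noindent\emph{Step 2: $j+2\notin\Ls(U^jW)$ for $j\ge2$.}
The atoms dividing $U^jW$ and containing $q$ are $W$, $qe_0e_1e_2$, and $qe_0^2e_3^2$. A factorization of length $j+2$ has total defect $8$, so it uses $qe_0^2e_3^2$. Its other $j+1$ atoms have $7j+1$ terms, of which $j-2$ equal $e_0$. Every atom $C$ over $G_0$ satisfies $|C|-4\vv_{e_0}(C)\le3$. Hence $3j+9\le3(j+1)$, which is false.

\smallskip\noindent\emph{Step 3: the length sets.}
We have
\begin{align*}
UV&=(v_1v_2e_0e_2)(v_3e_1e_2e_3)e_1^3e_3^3=(v_1e_2e_3)(v_2e_1e_2)(v_3e_0)e_1^3e_3^3,\\
U^2V&=(v_1e_0e_1^2)(v_2e_1e_2)(v_3e_0)e_1^3e_2^3e_3^6,\\
UW&=(qe_0e_1e_2)e_1^3e_2^3e_3^3,\qquad U^2W=(qe_0^2e_3^2)e_1^6e_2^6e_3^3 .
\end{align*}
Together with $\Ls(U^2)=\{2,4\}$ and $\Ls(U^3)=\{3,5,7\}$, these identities show that the length sets of $UV$, $U^2V$, $U^3V$, and $U^4W$ contain
\[
\{2\}\cup[4,5],\qquad\{3\}\cup[5,7],\qquad\{4\}\cup[6,9],\qquad\{5\}\cup[7,11],
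\]
respectively. Denote any one of these sets by $\{m\}\cup[m+2,M]$, and multiply the corresponding sequence by $U^{3k}$. By \eqref{U3}, the product $B$ satisfies
\[
\Ls(B)\supset\{m+3k\}\cup[m+3k+2,M+7k].
\]
A factorization of $B$ contains at most one pair, and none in the case of $W$. So $\max\Ls(B)\le(|B|+1)/3$, and $\max\Ls(B)\le|B|/3$ in the case of $W$. By these bounds, \eqref{trivial}, and Steps 1 and 2, the inclusion is an equality.

The least admissible minimum in $\cL_5$ is $\lceil(3t-1)/4\rceil$. We have attained it for $t=3+4k,\ldots,6+4k$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cL(H)=\cL(G)$, we may work in $\cB(G)$. Powers of the atom $0$ realize $\cL_1$. So Part 1 follows from Propositions \ref{L2}, \ref{L34}, and \ref{L5}.

In Part 2 we have $m\ge2$, because $L$ is not a singleton. For intervals, the inequality $2M\le7m$ follows from \eqref{trivial} after removing the terms $0$. The assertion on progressions with difference $2$ is Theorem \ref{parity}. The assertion on the sets $[m,M-2]\cup\{M\}$ is Theorem \ref{upper}.
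\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{GHZthm} clearly implies $(*)$. Conversely, suppose that $(*)$ holds, and let $L\in\cL(G)$. All distances in $L$ are $1$ or $2$. So $L$ is a singleton, an interval, a progression with difference $2$, or a set to which $(*)$ applies. In each case, Theorem \ref{main}.2 and $(*)$ show that $L\in\cL_1\cup\ldots\cup\cL_5$. The reverse inclusion is Theorem \ref{main}.1.
\end{proof}

\end{document}
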